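\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\cG}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\nin}{\noindent}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Reflection positivity and N\'eel order on hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

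\begin{abstract}
We prove that the quantum Heisenberg antiferromagnet has N\'eel order at all
sufficiently low temperatures on the hyperbolic lattices $\{p,d\}$ with $p$ even
and $d\geq 8$, for every spin $S\geq \frac12$. The same holds on regular trees of
degree $d\geq5$. Smaller degrees are covered for larger spins, and every bipartite
lattice $\{p,d\}$ is covered for all but finitely many spins. These graphs
have many reflections, but no periodic boxes in which the usual infrared bound
could be proved. We work instead in a staggered field, where the Lee--Yang theorem
produces an invariant, reflection positive infinite volume limit with summable
susceptibility. Reflection positivity turns averages of this susceptibility into
moments of a normalized measure, and the exponential growth of the graph confines
the measure to a short interval.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

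\nin
This article deals with the spontaneous breaking of rotation symmetry in quantum
antiferromagnets on graphs of exponential growth, and with the way in which
reflection positivity can be used on such graphs.

We first describe the problem. Consider an infinite bipartite graph, let
$\eps_x=\pm1$ be the parity of the vertex $x$, and attach to each vertex a quantum
spin $\bS_x$ of size $S$. On a finite set $\Lambda$ of vertices, the
\emph{Heisenberg antiferromagnet} in a staggered field $h>0$ is given by
\begin{equation}\label{eq:H}
H_{\Lambda}=\sum_{\{x,y\}\subseteq\Lambda}\bS_x\cdot\bS_y-h\sum_{x\in\Lambda}\eps_xS^3_x,
\end{equation}
where the first sum runs over edges. The model has \emph{N\'eel order} at the
inverse temperature $\beta$ if
\begin{equation}\label{eq:mstar}
m_*(\beta):=\liminf_{h\downarrow0}\ \lim_{\Lambda}\ \eps_x\la S^3_x\ra_{\Lambda,\beta,h}>0 .
\end{equation}
The graphs we study are Cayley graphs of Coxeter groups. Three families should be
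kept in mind:
\begin{itemize}
\item[(a)] the euclidean lattices $\Z^n$,
\item[(b)] the regular trees of degree $d\geq3$, also called Bethe lattices,
\item[(c)] the \emph{hyperbolic lattices} $\{p,d\}$, formed by the vertices and
edges of the tiling of the hyperbolic plane by regular $p$-gons, $d$ of which meet
at each vertex. Here $\frac1p+\frac1d<\frac12$, and $p$ is even, which means that
the graph is bipartite.
\end{itemize}

For (a), N\'eel order is derived from the infrared bound \cite{DLS78,KLS88}. Its
proof takes place on large tori, where reflections can be iterated until a
perturbation has become constant. For (b) and (c) there are no such boxes, and the
boundary of a finite set is comparable to its volume. Thus neither the infrared
bound nor the usual free energy arguments are available. Whether the
antiferromagnet orders on hyperbolic lattices has been studied numerically
\cite{GRIA24}, but to our knowledge no proof was known for any of them.

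We show that $m_*(\beta)>0$ for all sufficiently large $\beta$ in the following
cases (Corollary~\ref{cor:main}):
\[
\begin{array}{l|c|c|c|c}
 & S\geq\frac12 & S\geq1 & S\geq\frac32 & S\geq S_0(p,d)\\ \hline
\text{hyperbolic lattice }\{p,d\} & d\geq8 & d\geq 6 & d\geq5 & \text{all }d\\
\text{tree of degree }d & d\geq5 & \text{all }d & \text{all }d & \text{all }d
\end{array}
\]
The bounds are explicit. For $S=\frac12$ on $\{p,8\}$, for instance,
$4m_*(\beta)^2\geq 0.07-\frac{3}{2\beta}$. We do not settle the cases missing from
the table, such as $S=\frac12$ on $\{p,d\}$ with $d\leq7$.

The argument is organized as follows. Section~\ref{sec:2} introduces the graphs
and the model. The relevant invariant of a Coxeter group is a number $q$ that
counts the ways in which a word can be continued without meeting a relation. It
equals $d-1$ for a tree and $d-3$ for $\{p,d\}$.

In Section~\ref{sec:3} we keep $h>0$ fixed. A Lee--Yang argument and an expansion
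at large fields show that the correlation functions have limits which do not depend
on the way $\Lambda$ grows (Theorem~\ref{thm:limit}). These limits are therefore
invariant under the whole group, and they inherit reflection positivity for all
walls at once. Moreover, the susceptibility kernels $\chi^\alpha(x,y)$ are summable
in $y$.

Section~\ref{sec:4} contains the main step. Let $a_n$ be the average of
$\chi^\alpha$ over the words of length $n$ just mentioned. Reflection positivity, in
a form that remembers the strength of the bond crossing the wall, shows that
$1+a_1,a_0,a_1,a_2,\ldots$ is a moment sequence. Since there are about $q^n$ words
of length $n$, summability then leads to
\[
a_n=\int_{-1/q}^{1/q}\frac{\theta^{n+1}}{1-\theta^2}\,d\mu(\theta)
\]
with a \emph{probability} measure $\mu$ (Theorem~\ref{thm:KL}). In particular
$a_0+a_1\leq\frac1{q-1}$. The summability bound diverges as $h\downarrow0$, but this
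consequence of it is independent of $h$ and $\beta$.

In Section~\ref{sec:5} we combine this estimate with the Falk--Bruch inequality for
a single bond. The fluctuations of the two spins turn out to be too small to account
for their length, and the difference is the staggered magnetization
(Theorem~\ref{thm:main}). Section~\ref{sec:6} collects some comments and the cases
left open.\\

\nin{\bf Earlier work:}
The infrared bound is due to Fr\"ohlich, Simon and Spencer \cite{FSS76}. Its quantum
version, the trace inequality of Lemma~\ref{lem:DLS} and the use of the Falk--Bruch
inequality \cite{FB69} come from Dyson, Lieb and Simon \cite{DLS78}; see also
\cite{FILS78}. Kennedy, Lieb and Shastry \cite{KLS88} brought the nearest neighbor
correlation into the sum rule, and so do we. On $\Z^n$, the relation between infrared
bounds and spectral representations is well known; see for instance \cite{So82}. For
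trees of sufficiently large degree, infinite loops in the random loop representation
of the model were obtained by Bj\"ornberg and Ueltschi \cite{BU18}, for $\beta$ of
order $1/d$, and by Betz, Ehlert and Lees \cite{BEL18}.

The Lee--Yang theorem for quantum spins is due to Asano \cite{As70} and to Suzuki and
Fisher \cite{SF71}. We need a version with insertions and include its proof, in the
language of tensor networks that is also used in \cite{WBGL26}. Deducing the
existence of infinite volume limits from this theorem goes back to Lebowitz and
Penrose \cite{LP68}; see also \cite{FR12}. The idea of playing a finite
susceptibility against exponential growth has a precedent in Hutchcroft's work on
percolation \cite{Hu16}, where the Harris inequality takes the place of reflection
positivity.\\

\nin{\bf Connections with physics:}
Hyperbolic lattices have been realized in circuit quantum electrodynamics
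\cite{KFH19}, and this has prompted the study of interacting models on them. On
$\Z^2$ the Mermin--Wagner theorem \cite{MW66} rules out N\'eel order at any positive
temperature. Our results show that on planar lattices of negative curvature it does
occur, even for spin $\frac12$.

\tableofcontents

\subsection*{Notation}

\nin{\bf Spins:}
We fix $S\in\{\frac12,1,\frac32,\ldots\}$. The hermitian matrices $S^1,S^2,S^3$ on
$\C^{2S+1}$ satisfy $[S^1,S^2]=iS^3$ and its cyclic permutations, and
$\bS\cdot\bS=S(S+1)$. We use the standard basis, in which $S^3$ is diagonal,
$S^\pm=S^1\pm iS^2$ have non-negative entries, and $S^1$, $iS^2$, $S^3$ are real. The
Pauli matrices $\sigma^\alpha$ act on $\C^2$ with basis $|0\ra,|1\ra$, where
$\sigma^3|0\ra=|0\ra$.\\

\nin{\bf Gibbs states:}
For a matrix $H$ with $Z:=\Tr e^{-\beta H}\neq0$ we put
$\la A\ra:=Z^{-1}\Tr(Ae^{-\beta H})$ and
\[
\chi(A,B):=\frac1Z\int_0^\beta\Tr\big(e^{-(\beta-\tau)H}Ae^{-\tau H}B\big)\,d\tau-\beta\la A\ra\la B\ra .
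\]
This \emph{susceptibility} is the derivative of $\la B\ra$ at $t=0$ when $H$ is
replaced by $H-tA$. Accordingly,
\begin{equation}\label{eq:taylor}
\log\Tr e^{-\beta(H-tA)}=\log Z+t\beta\la A\ra+\tfrac12t^2\beta\chi(A,A)+O(t^3).
\end{equation}
If $H$ is hermitian, then $\chi$ is a real, symmetric, positive semidefinite form on
hermitian matrices.

\section{The antiferromagnet on a Coxeter group}\label{sec:2}

\nin
In this section we recall two standard facts on Coxeter groups, for which we refer
to \cite[Ch.~3, 4 and 6]{Da08}. We then bring the Hamiltonian into a form that is
invariant under the whole group.

\subsection{Walls and free words}

Let $(W,R)$ be a Coxeter system with $d:=|R|<\infty$, identity $e$ and length
function $\ell$. We write $m(s,t)$ for the order of $st$. The Cayley graph has vertex
set $W$ and edges $\{w,ws\}$, $s\in R$. It is $d$-regular and bipartite with
$\eps_w=(-1)^{\ell(w)}$, and $W$ acts on it by left multiplication. For $s\in R$ let
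\[
W_s^+:=\{w\in W:\ell(sw)>\ell(w)\}.
\]
The two facts are:
\begin{itemize}
\item[(C1)] $W$ is the disjoint union of $W_s^+$ and $sW_s^+$, and every edge joining
these two sets has the form $\{x,sx\}$.
\item[(C2)] (Tits) A word that is not reduced can be shortened by braid moves and the
cancellation of a square $ss$. Two reduced words for the same element are related
by braid moves.
\end{itemize}
The \emph{half-spaces} of a reflection $r=wsw^{-1}$ are $wW_s^+$ and $wsW_s^+$.

\begin{defn}
A \emph{free graph of degree $q$} for $(W,R)$ is a $q$-regular simple graph $\cG$
with vertex set $R$ such that $m(s,t)=\infty$ for each of its edges $\{s,t\}$. A
\emph{free word} is a word $s_1\cdots s_n$ in which any two consecutive letters are
adjacent in $\cG$.
\end{defn}

No braid move and no cancellation applies to a free word. Hence (C2) gives:

\begin{lem}\label{lem:words}
Free words are reduced, and different free words represent different elements of
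$W$. There are $dq^{n-1}$ free words of length $n\geq1$.
\end{lem}

\begin{ex}\label{ex:graphs}
(a) The tree of degree $d$ belongs to the free product of $d$ groups of order two.
The complete graph on $R$ is free, so that $q=d-1$.

(b) The lattice $\{p,d\}$ belongs to the group generated by the reflections
$s_1,\ldots,s_d$ in the sides of a regular hyperbolic $d$-gon with angles $2\pi/p$.
Its vertices are the images $w.o$ of the center $o$ of this polygon, and the
half-spaces of a reflection consist of the vertices on either side of its mirror. We
have $m(s_i,s_j)=p/2$ for neighboring sides and $m(s_i,s_j)=\infty$ for all other
pairs. The complement of the $d$-cycle is therefore free, and $q=d-3$.
\end{ex}

For $d=3,4$, the free graph in (b) is too small to be useful. The following lemma
will serve as a substitute.

\begin{lem}\label{lem:three}
The group of any hyperbolic lattice $\{p,d\}$ contains reflections $r_1,r_2,r_3$
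whose half-spaces $Y_1,Y_2,Y_3$ not containing $e$ are pairwise disjoint.
\end{lem}

\begin{proof}
As $W$ is a cocompact discrete group of isometries, it contains three hyperbolic
elements with distinct attracting fixed points. Let $\gamma$ be one of them. Two
crossing mirrors have no common end point, so some mirror does not end in the
repelling fixed point of $\gamma$. Its images under $\gamma^n$ are mirrors which cut
off arbitrarily small half-planes near the attracting fixed point.
\end{proof}

\subsection{The Hamiltonian}

Let $\Lambda\subseteq W$ be finite and let $H_\Lambda$ be given by \eqref{eq:H}. We
write $\bT_x:=\eps_x\bS_x$ for the staggered spins and
\[
\chi^\alpha_\Lambda(x,y):=\chi(T^\alpha_x,T^\alpha_y),\qquad\alpha=1,2,3.
\]
The Hamiltonian is invariant under global rotations about the third axis. Hence
$\la T^1_x\ra=\la T^2_x\ra=0$, and the components $1$ and $2$ have the same two-point
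functions. It will thus suffice to consider $\alpha\in\{1,3\}$.

Rotating every spin with $\eps_x=-1$ by the angle $\pi$ about the second axis
transforms $T^1_x,T^3_x$ into $S^1_x,S^3_x$, and $H_\Lambda$ into
\begin{equation}\label{eq:Hrot}
-\sum_{\{x,y\}\subseteq\Lambda}\big(S^1_xS^1_y+(iS^2_x)(iS^2_y)+S^3_xS^3_y\big)-h\sum_{x\in\Lambda}S^3_x .
\end{equation}
We call this the \emph{rotated frame}. The parity no longer appears in
\eqref{eq:Hrot}, so this expression is covariant under all automorphisms of the
graph.

\begin{lem}\label{lem:ward}
For $h>0$ we have $\chi^1_\Lambda(x,y)\geq0$ and
$h\sum_{y\in\Lambda}\chi^1_\Lambda(x,y)=\la T^3_x\ra$. In particular,
$0\leq\la T^3_x\ra\leq S$.
\end{lem}

\begin{proof}
We have $S^1_xS^1_y-S^2_xS^2_y=\frac12(S^+_xS^+_y+S^-_xS^-_y)$. In the rotated frame,
the matrices $e^{-\tau H_\Lambda}$ and $S^1_x$ therefore have non-negative entries,
which proves the first claim. Next we replace $T^3_y$ in the field term by
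$\cos(\varphi)T^3_y+\sin(\varphi)T^1_y$. Since the exchange term is rotation
invariant, the expectation of $T^1_x$ becomes $\sin(\varphi)\la T^3_x\ra$. The second
claim follows by differentiating at $\varphi=0$.
\end{proof}

\section{The infinite volume limit in a field}\label{sec:3}

\nin
No finite subset of $W$ is invariant under all reflections. To use them
simultaneously, we need a limit that does not depend on the exhaustion of $W$. We
obtain it from bounds for complex fields in Subsection~\ref{se:complex} and from
convergence for large fields in Subsection~\ref{se:large}. Throughout this section
$\beta$ is fixed and we work in the rotated frame.

\subsection{Stable tensors}

A tensor $t=(t_{i_1\cdots i_n})$ with indices in $\{0,1\}$ is called \emph{stable} if
the polynomial $\sum t_{i_1\cdots i_n}z_1^{i_1}\cdots z_n^{i_n}$ has no zero with all
$|z_k|<1$. An operator on $(\C^2)^{\otimes k}$ is regarded as a tensor with $2k$
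indices. Tensor products of stable tensors are stable.

\begin{lem}{\rm(Asano contraction)}\label{lem:asano}
If $t$ is stable and $0\leq\zeta<1$, then the tensor
$t_{00i_3\cdots i_n}+\zeta t_{11i_3\cdots i_n}$ is stable. For $n=2$ this means that
it is a non-zero number.
\end{lem}

\begin{proof}
Fix $z_3,\ldots,z_n$ in the open unit disc and put $z_1=z_2=z$. We obtain a
polynomial $a+bz+cz^2$ without zeros in the disc. Hence $a\neq0$ and $|c|\leq|a|$,
so that $a+\zeta c\neq0$.
\end{proof}

On $\C^2\otimes\C^2$, let $X$ be the flip, let $P$ be the orthogonal projection onto
$|00\ra+|11\ra$, and put $\pi:=|0\ra\la0|=\frac12(\1+\sigma^3)$. Then
\begin{equation}\label{eq:pauli}
\sigma^1\otimes\sigma^1+\sigma^2\otimes\sigma^2+\sigma^3\otimes\sigma^3=2X-\1,\qquad
\sigma^1\otimes\sigma^1-\sigma^2\otimes\sigma^2+\sigma^3\otimes\sigma^3=4P-\1 .
\end{equation}
Let $\mathcal M:=\{X,\ P,\ \pi\otimes\pi,\ \pi\otimes\1,\ \1\otimes\pi\}$. By
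\eqref{eq:pauli}, the span of $\mathcal M\cup\{\1\}$ contains
$\sigma^3\otimes\1$, $\sigma^3\otimes\sigma^3$ and $\sigma^1\otimes\sigma^1$.

\begin{lem}\label{lem:stable}
The operators $e^{a\sigma^3}$, $\Re a\geq0$, and $\1+\lambda M$, $M\in\mathcal M$,
$\lambda\geq0$, are stable.
\end{lem}

\begin{proof}
The polynomial of $e^{a\sigma^3}$ is $e^a+e^{-a}z_1z_2$. For $M=\pi\otimes\1$ or
$\1\otimes\pi$ we get $(1+\lambda+z_1z_2)(1+z_3z_4)$. For $M=\pi\otimes\pi$ we get
$(1+z_1z_2)(1+z_3z_4)+\lambda$, where both factors have positive real part. None of
these polynomials has a zero in the open polydisc.

For $M=X$ and $M=2P$, a suitable numbering of the variables leads to
\[
(1+z_1z_2)(1+z_3z_4)+\lambda(1+z_1z_4)(1+z_3z_2).
\]
It suffices to show that the quotient of the two products is never a negative real
number. For $z_1=z_3$ it equals $1$. Otherwise it equals
$\phi(-1/z_2)/\phi(-1/z_4)$ with $\phi(u):=(u-z_1)/(u-z_3)$. The M\"obius map $\phi$
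sends the exterior of the unit disc in the Riemann sphere onto a disc containing
neither $0$ nor $\infty$. Such a disc is convex, so it contains no two points on
opposite rays from the origin.
\end{proof}

\subsection{Complex fields}\label{se:complex}

We now allow the field in \eqref{eq:Hrot} to take a different complex value $h_x$ at
each vertex.

\begin{prop}\label{prop:LY}
The following assertions hold:
\begin{itemize}
\item[\rm(i)] $Z\neq0$ if $\Re h_x>0$ for all $x\in\Lambda$.
\item[\rm(ii)] For a constant field $h$ and $\alpha\in\{1,3\}$, the functions
$\la S^3_x\ra$, $\la S^\alpha_xS^\alpha_y\ra$ and $\chi^\alpha_\Lambda(x,y)$ are
holomorphic on $\{\Re h>0\}$. They are bounded on compact subsets, uniformly in
$\Lambda$.
\item[\rm(iii)] For a constant field $h>0$ we have
$\sum_{y\in\Lambda}|\chi^3_\Lambda(x,y)|\leq8S/h$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1:} We realize $\C^{2S+1}$ as the symmetric subspace of
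$(\C^2)^{\otimes2S}$. Then $S^\alpha_x=\frac12\sum_a\sigma^\alpha_a$, where $a$ runs
through the $2S$ qubits at $x$. With this formula $H=H_\Lambda$ acts on all qubits,
and it commutes with the projection $\Pi$ onto the tensor product of the symmetric
subspaces. For two qubits $a,b$, which may coincide, and $0\leq\tau\leq\beta$, we
define a linear functional $F$ on the operators on $\C^2\otimes\C^2$ by
\[
F(A\otimes B):=\Tr\big(\Pi e^{-(\beta-\tau)H}A_a\,\Pi e^{-\tau H}B_b\big).
\]
Note that $F(\1)=Z$.

By \eqref{eq:pauli} and the Lie product formula, $e^{-\tau H}$ is a limit of positive
multiples of products of operators $e^{c\sigma^3}$, $\Re c\geq0$, and $\1+\lambda P$,
$\lambda\geq0$. The convergence is locally uniform in the fields. Let $K$ be the sum
of the flips of all pairs of qubits at the same vertex. Its top eigenspace is the
range of $\Pi$, so $\Pi$ is a limit of positive multiples of $e^{nK}$. It is
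therefore also a limit of positive multiples of products of operators
$\1+\lambda X$, $\lambda\geq0$.

Let $M\in\mathcal M$ and $\lambda\geq0$. By Lemma~\ref{lem:stable}, we conclude that
$F(\1+\lambda M)$ is a limit of numbers obtained from a tensor product of stable
tensors by contracting all indices in pairs. If every contraction is given a weight
$\zeta<1$ as in Lemma~\ref{lem:asano}, these numbers are non-zero. Letting
$\zeta\uparrow1$, we see that $F(\1+\lambda M)$ is a locally uniform limit of
holomorphic functions without zeros on $\{\Re h_x>0\}$. As $Z>0$ for real fields,
Hurwitz' Theorem with $\lambda=0$ proves (i).

{\bf Step 2:} Let the fields depend holomorphically on one complex variable, ranging
over a disc or a half-plane, and put $f:=F(M)/Z$. By Hurwitz' Theorem, for each
$\lambda>0$ the function $1+\lambda f$ vanishes identically or nowhere. Hence $f$ is
either constant or omits $(-\infty,0]$. In the second case $\sqrt f$ has positive
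real part.

For real fields, H\"older's inequality for traces gives
$|F(A\otimes B)|\leq\|A\|\|B\|Z$, and hence $|f|\leq2$. A holomorphic function with
positive real part is bounded on any compact set by a fixed multiple of its modulus
at one point. For constant fields, $f$ is therefore locally bounded on
$\{\Re h>0\}$, uniformly in $\Lambda$, $a$, $b$ and $\tau$. The same follows for
$F(\sigma^3\otimes\1)/Z$ and $F(\sigma^\alpha\otimes\sigma^\alpha)/Z$,
$\alpha\in\{1,3\}$. We obtain (ii) by summing over the qubits at $x$ and $y$, and by
putting $\tau=0$ or integrating over $\tau$.

{\bf Step 3:} Let $h>0$, $g:\Lambda\to[-1,1]$ and $h_y:=h+zg(y)$ for $|z|<h$. Take
$M=\pi\otimes\1$ and $\tau=0$, so that $f=\la\pi_a\ra$ and $0\leq f(0)\leq1$. If $f$
is not constant, Carath\'eodory's inequality yields
$|(\sqrt f)'(0)|\leq2\sqrt{f(0)}/h$. In either case $|f'(0)|\leq4/h$. As
$S^3_x=\sum_a\pi_a-S$, it follows that
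\[
\Big|\sum_yg(y)\chi^3_\Lambda(x,y)\Big|=\Big|\frac d{dz}\Big|_{z=0}\la S^3_x\ra\Big|\leq\frac{8S}h .
\]
Choosing $g(y)$ to be the sign of $\chi^3_\Lambda(x,y)$ proves (iii).
\end{proof}

\subsection{Large fields}\label{se:large}

\begin{lem}\label{lem:large}
There exist $h_0,\eta>0$ with the following property. Let $h\geq h_0$ and
$x,y\in W$. Then
\[
\log\frac{\Tr e^{-\beta(H_\Lambda+A)}}{\Tr e^{-\beta H_\Lambda}}
\]
converges as $\Lambda\uparrow W$, for all operators $A$ acting on the spins at $x$
and $y$ with $\|A\|\leq\eta$. The convergence is uniform in $A$, and the limit does
not depend on the exhaustion.
\end{lem}

\begin{proof}
Put $n_u:=S-S^3_u\geq0$. Up to a constant, $H_\Lambda=h\sum_un_u+\sum_kV_k$, where
$k$ runs through the edges and
\[
V_{\{u,u'\}}:=S^2-\big(S^1_uS^1_{u'}+(iS^2_u)(iS^2_{u'})+S^3_uS^3_{u'}\big).
\]
(The first term on the right is the square of the number $S$.) Let $v:=\|V_k\|$, and
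let $Q_k$ be the projection onto the orthogonal complement of the vector with
$n_u=n_{u'}=0$. Then $Q_k\leq n_u+n_{u'}$ and $(\1-Q_k)V_k(\1-Q_k)=0$. Therefore
\begin{equation}\label{eq:rel}
tV_k\geq-(|t|v+t^2v^2)(n_u+n_{u'})-\1\quad\mbox{ for }\quad t\in\R .
\end{equation}
We treat $A$ as the interaction $V_k$ of one additional edge joining $x$ and $y$.

For a finite set $Y$ of edges, with set of end points $\overline Y$, and for
$t\in\C^Y$, let
\[
Z_Y(t):=\frac{\Tr_{\overline Y}\exp\big(-\beta h\sum_{u\in\overline Y}n_u-\beta\sum_{k\in Y}t_kV_k\big)}
{\Tr_{\overline Y}\exp\big(-\beta h\sum_{u\in\overline Y}n_u\big)},\qquad
w(Y):=\int_{[0,1]^Y}\Big(\prod_{k\in Y}\partial_{t_k}\Big)Z_Y(t)\,dt .
\]
By inclusion and exclusion, the partition function divided by
$\Tr e^{-\beta h\sum n_u}$ is the sum of $w(Y)$ over all sets $Y$ of edges in
$\Lambda$. Moreover, $w(Y)$ is the product of the weights of the connected components
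of $Y$.

Given $r>0$, we put $\eta:=1/(\beta(r+1))$ and $h_0:=d\big((r+1)v+(r+1)^2v^2\big)$.
Every matrix $B$ satisfies $|\Tr e^B|\leq\Tr e^{(B+B^*)/2}$, as one sees in an
orthonormal basis in which $B$ is triangular. The denominator of $Z_Y$ is at least
$1$. For $|t_k|\leq r+1$ and $h\geq h_0$, inequality \eqref{eq:rel} therefore gives
\[
|Z_Y(t)|\leq(2S+1)^{2|Y|}e^{\beta|Y|+1}.
\]
By Cauchy's estimate, $|w(Y)|\leq(C/r)^{|Y|}$ with $C:=(2S+1)^2e^{\beta+1}$.

We now choose $r$ so large that the theorem of Koteck\'y and Preiss \cite{KP86}
applies. For polymers that are connected sets of edges in a graph of bounded degree,
with $|w(Y)|\leq\epsilon^{|Y|}$ and $\epsilon$ small in terms of the degree, it
states the following. The logarithm of the partition function is the sum of the
cluster series, and the clusters containing a given edge contribute an absolutely
convergent series, with a majorant that depends only on $\epsilon$ and the graph. The
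logarithm in the lemma is the sum over those clusters in $\Lambda$ that contain the
additional edge. The assertion follows by dominated convergence.
\end{proof}

\begin{thm}\label{thm:limit}
Let $\beta,h>0$ and $\alpha\in\{1,2,3\}$. As $\Lambda\uparrow W$, the quantities
$\la T^3_x\ra$, $\la T^\alpha_xT^\alpha_y\ra$ and $\chi^\alpha_\Lambda(x,y)$ converge.
Their limits do not depend on the exhaustion and are invariant under $W$. The limit
$m=m(\beta,h)$ of $\la T^3_x\ra$ lies in $[0,S]$, and the limit $\chi^\alpha$ of
$\chi^\alpha_\Lambda$ is a symmetric positive semidefinite kernel with
\begin{equation}\label{eq:summable}
\sum_{y\in W}|\chi^\alpha(x,y)|\leq\frac{8S}h .
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\alpha\in\{1,3\}$. The three quantities are first or second
derivatives at $A=0$ of the holomorphic function of $A$ in Lemma~\ref{lem:large}.
For $h\geq h_0$ they thus converge to limits which are independent of the exhaustion.
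By Proposition~\ref{prop:LY}(ii), Vitali's Theorem and the Identity Theorem, the same
holds on $\{\Re h>0\}$. Translating an exhaustion by an element of $W$ gives another
one, so the invariance follows from \eqref{eq:Hrot}. The bounds follow from
Lemma~\ref{lem:ward}, Proposition~\ref{prop:LY}(iii) and Fatou's Lemma.
\end{proof}

\section{Reflection positivity on Coxeter groups}\label{sec:4}

\nin
We fix $\beta,h>0$ and $\alpha\in\{1,3\}$, and write $\chi$ for the kernel
$\chi^\alpha$ from Theorem~\ref{thm:limit}. The aim of this section is an upper bound
on $a_0+a_1$, where
\[
a_0:=\chi(e,e),\qquad a_1:=\frac1d\sum_{s\in R}\chi(e,s),
\]
that involves neither $\beta$, $h$ nor $S$.

\subsection{Reflection positivity across one wall}

\begin{lem}{\rm(cf.\ \cite{DLS78,FILS78})}\label{lem:DLS}
For real square matrices $A,B,C_1,\ldots,C_k,D_1,\ldots,D_k$ of the same size, put
\[
Z(A,C;B,D):=\Tr\exp\Big(A\otimes\1+\1\otimes B+\sum_jC_j\otimes D_j\Big).
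\]
Then $Z(A,C;B,D)^2\leq Z(A,C;A,C)\,Z(B,D;B,D)$.
\end{lem}

\begin{proof}
The Dyson expansion in $\sum_jC_j\otimes D_j$ expresses $Z(A,C;B,D)$ as
\[
\sum_{n\geq0}\ \sum_{j_1,\ldots,j_n}\int
\Tr\big(e^{t_0A}C_{j_1}e^{t_1A}\cdots C_{j_n}e^{t_nA}\big)\,
\Tr\big(e^{t_0B}D_{j_1}e^{t_1B}\cdots D_{j_n}e^{t_nB}\big)\,dt,
\]
with integration over the simplex $t_0+\cdots+t_n=1$, $t_i\geq0$. All traces are
real, and the claim is the Cauchy--Schwarz inequality.
\end{proof}

For $b=0$, the next proposition says that $\chi$ is reflection positive. The terms
containing $b$ record that the bond $\{e,s\}$ has strength one.

\begin{prop}\label{prop:RP}
Let $s\in R$ and $b\in\R$, and let $f:W_s^+\to\R$ have finite support. Then
\begin{equation}\label{eq:RP}
\sum_{x,y}f(x)f(y)\chi(x,sy)+2b\sum_xf(x)\chi(x,e)+b^2\big(1+\chi(e,s)\big)\geq0 .
\end{equation}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:limit}, it suffices to prove \eqref{eq:RP} for $\chi_\Lambda$,
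where $\Lambda=\Lambda_+\cup s\Lambda_+$ and $\Lambda_+\subseteq W_s^+$ contains $e$
and the support of $f$. We identify the spins in $s\Lambda_+$ with those in
$\Lambda_+$ by means of $s$. In view of (C1) and \eqref{eq:Hrot},
\[
-\beta H_\Lambda=A\otimes\1+\1\otimes A+\sum_jC_j\otimes C_j
\]
with real matrices $A$ and $C_j$. The $C_j$ are $\sqrt\beta S^1_x$,
$\sqrt\beta\,iS^2_x$ and $\sqrt\beta S^3_x$ for those $x\in\Lambda_+$ which are
adjacent to $sx$. We number them so that $C_1=\sqrt\beta S^\alpha_e$.

For $t\in\R$, let $A^t:=A+t\beta\sum_xf(x)S^\alpha_x$ and
$C_1^t:=C_1+tb\sqrt\beta$, and leave the other $C_j$ unchanged. With
$f_\pm:=f\pm b\delta_e$ and
\[
G_\pm:=\sum_{x\in\Lambda_+}f_\pm(x)\big(S^\alpha_x\pm S^\alpha_{sx}\big),
\]
we have
\[
Z(A^t,C^t;A^{\pm t},C^{\pm t})=e^{\pm\beta t^2b^2}\Tr e^{-\beta(H_\Lambda-tG_\pm)} .
\]
We apply Lemma~\ref{lem:DLS} to $(A^t,C^t)$ and $(A^{-t},C^{-t})$, take logarithms
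and expand with \eqref{eq:taylor}. The terms of order $t$ cancel, since
$\la G_-\ra=0$ by symmetry. The terms of order $t^2$ give
\begin{equation}\label{eq:second}
\chi(G_-,G_-)\leq\chi(G_+,G_+)+4b^2 .
\end{equation}
Consider the symmetric bilinear forms
\[
N(f,g):=\sum_{x,y}f(x)g(y)\chi_\Lambda(x,y),\qquad
N_s(f,g):=\sum_{x,y}f(x)g(y)\chi_\Lambda(x,sy).
\]
Then $\chi(G_\pm,G_\pm)=2N(f_\pm,f_\pm)\pm2N_s(f_\pm,f_\pm)$, so that
\eqref{eq:second} becomes
\[
0\leq8bN(f,\delta_e)+4N_s(f,f)+4b^2N_s(\delta_e,\delta_e)+4b^2 .
\]
This is \eqref{eq:RP}.
\end{proof}

\subsection{An integral representation of the susceptibility}

Suppose that $(W,R)$ has a free graph of degree $q\geq2$. For $n\geq1$, let $a_n$ be
the average of $\chi(e,w)$ over all free words $w$ of length $n$. For $n=1$ this
agrees with the definition above.

\begin{thm}\label{thm:KL}
There exists a probability measure $\mu$ on $[-\frac1q,\frac1q]$ such that
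\[
a_n=\int\frac{\theta^{n+1}}{1-\theta^2}\,d\mu(\theta)\quad\mbox{ for all }\quad n\geq0 .
\]
In particular, $a_0+a_1\leq\dfrac1{q-1}$.
\end{thm}

\begin{proof}
{\bf Step 1:} For $s\in R$ and $i\geq0$, let $f_{s,i}$ be the uniform probability
distribution on the $q^i$ elements $x=s_1\cdots s_i$ for which $ss_1\cdots s_i$ is a
free word. In particular, $f_{s,0}=\delta_e$. By Lemma~\ref{lem:words}, $f_{s,i}$ is
supported in $W_s^+$.

Choose $s$ uniformly in $R$, and then $x$ and $y$ independently according to
$f_{s,i}$ and $f_{s,j}$. As the free graph is regular, $x$ is a uniformly distributed
free word of length $i$, and $x^{-1}sy$ is a uniformly distributed free word of
length $i+j+1$. By invariance, $\chi(x,sy)=\chi(e,x^{-1}sy)$. We insert
$f=\sum_ic_if_{s,i}$ into \eqref{eq:RP} and average over $s$. The result is
\[
\sum_{i,j\geq0}c_ic_ja_{i+j+1}+2b\sum_{i\geq0}c_ia_i+b^2(1+a_1)\geq0
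\]
for every finite real sequence $(c_i)$ and every $b\in\R$.

{\bf Step 2:} With $a_{-1}:=1+a_1$ and $c_{-1}:=b$, this says that the Hankel matrix
$(a_{i+j+1})_{i,j\geq-1}$ is positive semidefinite. By Hamburger's Theorem, there is
a positive measure $\nu$ on $\R$ with
\[
a_n=\int\theta^{n+1}\,d\nu(\theta)\quad\mbox{ for }\quad n\geq-1 .
\]

{\bf Step 3:} Different free words are different vertices. Hence
\eqref{eq:summable} implies that $dq^{n-1}|a_n|\leq8S/h$ for $n\geq1$. The moments of
$\nu$ of order $2k$ are thus $O(q^{-2k})$, and $\nu$ is supported in
$[-\frac1q,\frac1q]$. The positive measure $d\mu:=(1-\theta^2)\,d\nu$ has total mass
$a_{-1}-a_1=1$. Finally,
\[
a_0+a_1=\int\frac\theta{1-\theta}\,d\mu(\theta)\leq\frac1{q-1}.\qedhere
\]
\end{proof}

\begin{ex}
On a tree, the limit in Theorem~\ref{thm:limit} is invariant under all automorphisms,
so that $\chi(x,y)=a_n$ whenever $x$ and $y$ have distance $n$. Let $\mathsf A$ be
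the adjacency operator. For $0<|\theta|\leq\frac1q$, the radial kernel
$\theta^{n+1}/(1-\theta^2)$ is the inverse of $\theta^{-1}+q\theta-\mathsf A$. If
$\theta>0$, this is a resolvent of the Laplacian $d-\mathsf A$, with squared mass
$\theta^{-1}+q\theta-d\geq0$. If $\theta<0$, it is a negative operator. In this case
Theorem~\ref{thm:KL} is therefore a representation of K\"all\'en--Lehmann type, and
it contains the infrared bound $\chi\leq(d-\mathsf A)^{-1}$.
\end{ex}

\subsection{Lattices of small degree}

When no large free graph exists, three distant walls still give a bound, although
with a worse constant.

\begin{prop}\label{prop:three}
Suppose that $W$ contains reflections $r_1,r_2,r_3$ as in
{\rm Lemma~\ref{lem:three}}, and let $L:=\max_k\ell(r_k)$. Then $a_0+a_1\leq12L^2$.
\end{prop}

\begin{proof}
Call $r_{k_1}\cdots r_{k_n}$ an alternating word if consecutive indices are
different. Since $r_k$ maps the complement of $Y_k$ onto $Y_k$, induction shows that
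this element lies in $Y_{k_1}$. Hence different alternating words are different
elements, and those not starting with $r_k$ lie in the half-space of $r_k$ that
contains $e$. Let $b_n$ be the average of $\chi(e,w)$ over the $3\cdot2^{n-1}$
alternating words of length $n$.

By invariance, \eqref{eq:RP} with $b=0$ holds for every reflection and for each of
its half-spaces. As in Step~1 above, it follows that $(b_{i+j+1})_{i,j\geq0}$ is
positive semidefinite. Moreover, $b_n=O(2^{-n})$ by \eqref{eq:summable}. So
$b_1,b_2,\ldots$ are the moments of a positive measure on $[-\frac12,\frac12]$. As
$|\chi(x,y)|\leq a_0$, we conclude that $b_3\leq b_1/4\leq a_0/4$.

On the other hand, \eqref{eq:RP} with $f=-\delta_e$ and $b=1$ gives
$2(a_0-\chi(e,s))\leq1$. Since $\chi$ is positive semidefinite,
$(2a_0-2\chi(x,y))^{1/2}$ is a pseudometric on $W$, and neighbors have distance at
most $1$. Thus $\chi(e,w)\geq a_0-\frac12\ell(w)^2$, and
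$b_3\geq a_0-\frac92L^2$. Comparing the two bounds on $b_3$ yields $a_0\leq6L^2$, and
the assertion follows from $a_1\leq a_0$.
\end{proof}

\section{Reflection positivity and N\'eel order}\label{sec:5}

\nin
It remains to pass from susceptibilities to equal time correlations. We do this for
the sum of the staggered spins on one bond, working in the original frame
\eqref{eq:H}.

\subsection{The fluctuations on a bond}

\begin{lem}{\rm(\cite{FB69,DLS78})}\label{lem:FB}
For hermitian $H$ and $A$, put $c(A):=\la[A,[H,A]]\ra$. Then $c(A)\geq0$ and
\[
\la A^2\ra-\la A\ra^2\leq\tfrac12\sqrt{\chi(A,A)\,c(A)}+\beta^{-1}\chi(A,A).
\]
\end{lem}

\begin{proof}
We may assume that $\la A\ra=0$. Let $E_i$ be the eigenvalues of $H$ and
$p_i:=e^{-\beta E_i}/Z$. Let $\rho$ be the positive measure on $\R$ to which each
pair $(i,j)$ contributes the mass $|A_{ij}|^2(p_i-p_j)/(E_j-E_i)$ at the point
$\omega=E_j-E_i$. For $E_i=E_j$, the mass is $\beta p_i|A_{ij}|^2$. Then
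\[
\chi(A,A)=\int d\rho,\qquad c(A)=\int\omega^2\,d\rho,\qquad
\la A^2\ra=\int\frac\omega2\coth\Big(\frac{\beta\omega}2\Big)\,d\rho .
\]
Now use $u\coth u\leq|u|+1$ and the Cauchy--Schwarz inequality.
\end{proof}

We denote the infinite volume limit of the mean bond correlation by
\[
E=E(\beta,h):=\frac1d\sum_{s\in R}\la\bT_e\cdot\bT_s\ra=-\frac1d\sum_{s\in R}\la\bS_e\cdot\bS_s\ra .
\]
The total spin of the $d$ neighbors of $e$ is at most $dS$. By the addition of
angular momenta, $\bS_e\cdot\sum_s\bS_s\geq-S(dS+1)$, which is Anderson's bound
\cite{An51}
\begin{equation}\label{eq:anderson}
E\leq S\Big(S+\frac1d\Big).
\end{equation}

\begin{prop}\label{prop:bond}
Let $\beta,h>0$, and suppose that $a_0+a_1\leq\kappa$ for $\alpha=1$ and for
$\alpha=3$. Then $(d+1)E+hm\geq0$ and
\begin{equation}\label{eq:bond}
4m^2\geq2S(S+1)+2E-\sqrt{6\kappa\big((d+1)E+hm\big)}-\frac{6\kappa}\beta .
\end{equation}
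\end{prop}

\begin{proof}
For $s\in R$ let $A^\alpha_s:=T^\alpha_e+T^\alpha_s=S^\alpha_e-S^\alpha_s$. We sum
each of the three quantities in Lemma~\ref{lem:FB} over $\alpha=1,2,3$, average over
$s$, and let $\Lambda\uparrow W$.

For the variance we obtain $2S(S+1)+2E-4m^2$. For $\chi(A^\alpha_s,A^\alpha_s)$ we
obtain the sum of $2(a_0+a_1)$ over the three components, which is at most $6\kappa$.

For the double commutator we use
$\sum_\alpha[S^\alpha,[S^\gamma,S^\alpha]]=-2S^\gamma$. A bond $\{x,y\}$ with exactly
one end point in $\{e,s\}$ thus contributes $-2\bS_x\cdot\bS_y$, and there are
$2(d-1)$ such bonds. The bond $\{e,s\}$ commutes with $S^\alpha_e+S^\alpha_s$, and
$A^\alpha_s=2S^\alpha_e-(S^\alpha_e+S^\alpha_s)$, so it contributes
$-8\,\bS_e\cdot\bS_s$. The field contributes $2h(T^3_e+T^3_s)$. By invariance, the
limit is
\[
4(d-1)E+8E+4hm=4\big((d+1)E+hm\big).
\]
The claim now follows from Lemma~\ref{lem:FB}, combined with the Cauchy--Schwarz
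inequality for the sum over $\alpha$ and $s$.
\end{proof}

\subsection{The staggered magnetization}

For $k>0$ we define
\[
\delta(S,d,k):=\min\Big\{2S(S+1)+2E-\sqrt{kE}\ :\ 0\leq E\leq S\Big(S+\frac1d\Big)\Big\}.
\]
The function to be minimized decreases up to $E=k/16$ and increases afterwards. In
particular,
\begin{equation}\label{eq:delta}
\delta(S,d,k)\geq2S(S+1)-\frac k8 .
\end{equation}

\begin{thm}\label{thm:main}
Let $(W,R)$ be a Coxeter system with $d$ generators. Suppose that either
\begin{itemize}
\item[\rm(i)] it has a free graph of degree $q\geq2$, and $\kappa:=1/(q-1)$, or
\item[\rm(ii)] it contains reflections $r_1,r_2,r_3$ of length at most $L$ whose
half-spaces not containing $e$ are pairwise disjoint, and $\kappa:=12L^2$.
\end{itemize}
Then, for every spin $S$ and every $\beta>0$, the Heisenberg antiferromagnet on the
Cayley graph satisfies $m_*(\beta)\geq0$ and
\[
4m_*(\beta)^2\geq\delta\big(S,d,6\kappa(d+1)\big)-\frac{6\kappa}\beta .
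\]
\end{thm}

\begin{proof}
The inner limit in \eqref{eq:mstar} exists and is non-negative by
Theorem~\ref{thm:limit}. By Theorem~\ref{thm:KL}, respectively
Proposition~\ref{prop:three}, inequality \eqref{eq:bond} holds for every $h>0$. Choose
a sequence $h\downarrow0$ along which $m(\beta,h)$ tends to $m_*(\beta)$ and
$E(\beta,h)$ converges. By Proposition~\ref{prop:bond} and \eqref{eq:anderson}, the
limit of $E(\beta,h)$ lies in $[0,S(S+\frac1d)]$. It remains to pass to the limit in
\eqref{eq:bond}.
\end{proof}

\begin{cor}\label{cor:main}
In each of the following cases there exist $\beta_0<\infty$ and $m_0>0$ such that
$m_*(\beta)\geq m_0$ for all $\beta\geq\beta_0$:
\begin{itemize}
\item[\rm(i)] on the hyperbolic lattice $\{p,d\}$, $p$ even, if $d\geq8$ and
$S\geq\frac12$, if $d\geq6$ and $S\geq1$, or if $d\geq5$ and $S\geq\frac32$;
\item[\rm(ii)] on any hyperbolic lattice $\{p,d\}$, $p$ even, if $S$ is sufficiently
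large;
\item[\rm(iii)] on the tree of degree $d$, if $d\geq5$ and $S\geq\frac12$, or if
$d\geq3$ and $S\geq1$.
\end{itemize}
\end{cor}

\begin{proof}
We have to check that $\delta(S,d,k)>0$ for $k=6\kappa(d+1)$. By \eqref{eq:delta},
it is enough that $k<16S(S+1)$. The right hand side equals $12$, $32$ and $60$ for
$S=\frac12$, $1$ and $\frac32$.

(i) By Example~\ref{ex:graphs}, $k=6(d+1)/(d-4)$, which decreases with $d$. For
$d=5$, $6$ and $10$ it equals $36$, $21$ and $11$. This leaves $S=\frac12$ with $d=8$
or $d=9$, where $k=\frac{27}2$ and $k=12$. In both cases the minimum is attained at
the right end point, and
\[
\delta\big(\tfrac12,8,\tfrac{27}2\big)=\tfrac{17}8-\sqrt{\tfrac{135}{32}}>0.07,\qquad
\delta\big(\tfrac12,9,12\big)=\tfrac{19}9-\sqrt{\tfrac{11}3}>0.19 .
\]

(ii) By Lemma~\ref{lem:three}, Theorem~\ref{thm:main}(ii) applies, and $k$ does not
depend on $S$.

(iii) Here $k=6(d+1)/(d-2)$, which equals $24$ for $d=3$ and $\frac{21}2$ for $d=6$.
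The remaining case is $S=\frac12$, $d=5$, where
$\delta(\frac12,5,12)=\frac{11}5-\sqrt{\frac{21}5}>0.15$.
\end{proof}

\begin{rem}
Take a weak-$*$ limit point of the Gibbs states, first as $\Lambda\uparrow W$ and then
as $h\downarrow0$. It is a KMS state at inverse temperature $\beta$ for the rotation
invariant dynamics with $h=0$ (cf.\ \cite[\S\S5.3, 6.2]{BR97}). In the situation of
Corollary~\ref{cor:main}, the expectation of $\bS_x$ in this state is $\eps_x$ times a
non-zero vector that does not depend on $x$. Global rotations thus produce a distinct
equilibrium state for each direction in $\R^3$.
\end{rem}

\section{Perspectives}\label{sec:6}

\subsection{The role of the field}

Invariance and reflection positivity alone do not imply Theorem~\ref{thm:KL}. To see
this, consider the classical Heisenberg model on a tree with free boundary conditions
and $h=0$. Its Gibbs measure is invariant under all automorphisms and reflection
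positive for every edge. By rotation symmetry, however, $a_0=\beta/3$, which is
unbounded in $\beta$. What fails at low temperature is the summability
\eqref{eq:summable}. On graphs of exponential growth, an arbitrarily small field thus
selects a state which obeys a bound that the symmetric state can violate.

\subsection{Large degree}

For $S=\frac12$ and $d\to\infty$, on trees as well as on hyperbolic lattices, we have
$k\to6$ and $\delta\to2-\sqrt{3/2}$. Theorem~\ref{thm:main} then gives N\'eel order at
all temperatures below $(0.129-o(1))\,d$. This has the same order as the mean field
value $d/4$. At low temperature the lower bound on $m_*$ approaches $0.44$, to be
compared with the maximal value $\frac12$.

\subsection{The remaining cases}

For spin $\frac12$, Theorem~\ref{thm:main} does not decide the lattices $\{p,d\}$ with
$d\leq7$, nor the trees of degree $3$ and $4$. It also leaves out $S=1$ on $\{p,5\}$,
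and finitely many spins on each of the lattices $\{p,3\}$ and $\{p,4\}$. The proof
loses information in two places. Free words form only a part of the group, and the
Falk--Bruch inequality is applied to a single bond instead of each spectral component
of the adjacency operator. Both losses would be reduced by the full infrared bound
$\chi\leq(d-\mathsf A)^{-1}$ on $\{p,d\}$. We have proved this bound only for trees.

\end{document}
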